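\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[A vanishing concave dispersion limit]{A vanishing concave dispersion limit and the Brenier--Levy conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the periodic Cauchy problem for the fully nonlinear KdV-type equation
\[
u_t+f(u)_x-\delta\, g(u_{xx})_x=-\eps u_{xxxx},
\]
where $f$ is convex and $g$ is concave. Brenier and Levy conjectured that, as $\delta\to0$ and $\eps/\delta\to 0$, its solutions converge strongly to the entropy solution of
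\[
u_t+f(u)_x=0 .
\]
We prove this for every $g$ that tends to $-\infty$ at least quadratically, in particular for their model $g(s)=-s^2$. We construct weak solutions, bound their total variation uniformly and obtain a rate of convergence. For all even concave $g\not\equiv0$ with $g(0)=0$, including $g(s)=-|s|$, we prove convergence of the semi-discrete scheme behind the conjecture when $\Delta x^2/\delta$ is small. The conjecture itself remains open for subquadratic $g$. The proofs combine a family of exponential functionals of $u_x$ with a one-sided stability estimate.
\end{abstract}
\maketitle

\section{Introduction and Notation}

Solutions of the scalar conservation law
\begin{equation}\label{cl}
u_t+f(u)_x=0
\end{equation}
with a convex flux develop shocks in finite time. The relevant weak solution, called the entropy solution, is selected by adding a small viscosity \cite{Kr,Ol}. Adding a small dispersion has a very different effect. Solutions of the Korteweg--de Vries equation
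\[
u_t+uu_x-\delta u_{xxx}=0
\]
replace each shock by a train of rapid oscillations, and even their weak limit as $\delta\to0$ differs from the entropy solution \cite{LL}.

Third order terms also describe the leading error of second order difference schemes for \eqref{cl}. Brenier and Osher \cite{BO} designed such a scheme which preserves upper bounds on $u_x$, and hence cannot produce wave trains. Up to lower order terms, its modified equation is
\begin{equation}\label{pure}
u_t+f(u)_x-\delta\, g(u_{xx})_x=0
\end{equation}
with $g(s)=-|s|$. This led Brenier and Levy \cite{BL} to study \eqref{pure} for concave $g$, their two models being $g(s)=-|s|$ and $g(s)=-s^2$. Their computations were based on the method of lines
\begin{equation}\label{scheme}
\begin{gathered}
\frac{du_i}{dt}+\frac{F_i-F_{i-1}}{h}=0,\qquad v_i=\frac{u_{i+1}-2u_i+u_{i-1}}{h^2},\\
F_i=f\Big(\frac{u_i+u_{i+1}}2\Big)-\delta g(\max\{v_{i+1},0\})-\delta g(\min\{v_i,0\}),
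\end{gathered}
\end{equation}
which uses the Engquist--Osher flux \cite{EO} for $g$. In place of a wave train they found a single ripple, which disappears as $\delta\to0$. For $g(s)=-|s|$, the modified equation of \eqref{scheme} is
\begin{equation}\label{main}
u_t+f(u)_x-\delta\, g(u_{xx})_x=-\eps u_{xxxx}
\end{equation}
with $\eps=\delta h/2$. They conjectured \cite[Conjecture 4.1]{BL} that, for strictly convex $f$ and concave $g$ with $g(0)=0$, the solutions of \eqref{main} converge strongly to the entropy solution as $\delta$ and $\eps/\delta$ tend to zero. Since $\eps$ may be arbitrarily small, the claim is that the dispersion alone selects the entropy solution.

We work on the torus $\T=\R/\mathbb Z$ and on an arbitrary time interval $[0,T]$, with the initial condition
\begin{equation}\label{id}
u|_{t=0}=u_0 .
\end{equation}
Our standing assumptions are:
\begin{itemize}
\item[(C1)] $f\in C^2(\R)$ is convex;
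\item[(C2)] $g:\R\to\R$ is concave, $g(0)=0$, and $g(s)\to-\infty$ as $|s|\to\infty$;
\item[(C3)] $u_0\in H^1(\T)$ and $u_0'\le L$ for some constant $L\ge1$.
\end{itemize}
Some condition such as (C2) is needed, because a linear $g$ gives back the KdV dispersion. It holds for every even concave $g\not\equiv 0$ with $g(0)=0$. Whenever $\eps>0$, we also assume
\begin{itemize}
\item[(C4)] $\limsup_{|s|\to\infty} g(s)/s^2<0$.
\end{itemize}

We write $Q=(0,T)\times\T$ and $s_\pm=\max\{\pm s,0\}$. The symbols $\int$ and $\iint$ without limits denote integration over $\T$ and $Q$, and $\|\cdot\|_p$ is the norm of $L^p(\T)$. We put
\[
\bar u=\int u_0,\qquad I=[\bar u-L-1,\bar u+L+1],\qquad A=\max_I f'',
\]
\[
G=\max g-g,\qquad G^*(r)=\max_{|s|\le r}G(s).
\]
Unless stated otherwise, the positive constants $C,c,\kappa$ depend only on $f,g,T,L$ and $\bar u$, and $\kappa\le1$ is taken as small as needed. The function $G$ is convex and nonnegative, and $|s|\le C(1+G(s))$. For $\delta\le\kappa$ we define the length $\ell=\ell(\delta)\in(0,1)$ by
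\begin{equation}\label{ell}
\delta\, G^*(\ell^{-2})=1 .
\end{equation}
Then $\ell\to0$ as $\delta\to0$, and $\delta\le C\ell^2$. For $g(s)=-|s|^n$ one has $\ell=\delta^{1/(2n)}$.

The solvability of \eqref{main} needs some care. If $f=0$ and $g(s)=-s^2$, then $q=u_x$ solves the surface growth equation
\[
q_t+\eps q_{xxxx}+\delta(q_x^2)_{xx}=0 .
\]
This equation has global weak solutions \cite{SW}, but they are only known to be partially regular \cite{BR,OR}. We therefore work with weak solutions that retain two inequalities satisfied by all smooth solutions, and we call them admissible (Definition \ref{def}).

\begin{theorem}\label{existence}
Assume {\rm (C1)--(C4)}, $0<\delta\le\kappa$ and $0<\eps\le\kappa\delta$. Then \eqref{main}, \eqref{id} has an admissible solution on $[0,T]$. Every smooth solution is admissible.
\end{theorem}

We then pass to the limit. For linear dispersion, strong convergence is known when a viscosity $\nu u_{xx}$ dominates the third order term; see Schonbek \cite{Sch} and, for instance, \cite{HT,KL}. The closest results to ours are due to Bedjaoui, Correia and Mammeri \cite{BCM1,BCM2}, who treat
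\begin{equation}\label{visc}
u_t+f(u)_x-\delta\, g(u_{xx})_x=\nu u_{xx}
\end{equation}
with $g(s)=-|s|^n$, $1\le n\le2$. They also need the viscosity to dominate: the condition in \cite{BCM2} is $\delta=o(\nu^2)$ for $n=1$ and $\delta=o(\nu^{5/2})$ for $n=2$. We know of no earlier convergence result for \eqref{main} with a nonlinear $g$ in the regime of the conjecture.

Brenier and Levy observed that $\max u_x$ is formally nonincreasing for \eqref{pure} when $g$ is smooth and $g'(0)=0$, and that the fourth order term destroys this argument \cite[Section 3.2]{BL}. We replace the maximum by the functionals $\int e^{\lambda u_x}$. For the surface growth equation these are known Lyapunov functionals \cite{SW,BR}. Here they are available for all $\lambda$ up to a multiple of $\delta/\eps$, and we use both ends of this range. Large $\lambda$ gives an approximate upper bound for $u_x$. Small $\lambda$ controls the dispersive flux inside the shocks, which an upper bound for $u_x$ does not do by itself.

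Let $U$ be the entropy solution of \eqref{cl}, \eqref{id}. Our main results, stated precisely in Theorem \ref{mainthm}, are the following bounds on the distance to $U$ in $L^\infty(0,T;L^1(\T))$.
\begin{itemize}
\item[(i)] Under (C4), every admissible solution of \eqref{main} is within $C(\ell^{1/2}+e^{-c\delta/\eps})$ of $U$. This proves the conjecture for such $g$, in the whole conjectured range of parameters.
\item[(ii)] If $g\le0$ and $h^2\le\kappa\delta$, the solution of the scheme \eqref{scheme} is within $C\ell^{1/2}$ of $U$.
\item[(iii)] Every sufficiently regular solution of \eqref{visc} with $\nu\ge0$ is within $C(\ell+\nu)^{1/2}$ of $U$. No relation between $\delta$ and $\nu$ is needed.
\end{itemize}

Items (ii) and (iii) do not require (C4), so they cover $g(s)=-|s|$. We do not prove convergence of \eqref{main} with $\eps>0$ for this $g$, and we do not claim that admissible solutions are unique.

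Section \ref{sec2} contains the basic estimates and the proof of Theorem \ref{existence}. Section \ref{sec3} contains the proofs of (i)--(iii).

\section{Existence of a solution to the equation \eqref{main} with \eqref{id}}\label{sec2}

From now on, $q=u_x$ and $v=u_{xx}$. The dissipation produced by the third order term is expressed through
\[
H(s)=\int_0^s rG'(r)\,dr=sG(s)-\int_0^sG(r)\,dr .
\]
By convexity, $\int_0^1G(\theta s)\,d\theta\le\frac12(G(s)+G(0))$, and so
\begin{equation}\label{H}
sH(s)\ge\tfrac12 s^2\big(G(s)-G(0)\big).
\end{equation}

Fix $s_0\ge1$ such that $G(s)\ge4G(0)$ for $|s|\ge s_0$. Under (C4), choose it so that also $G(s)\ge c_0s^2$ for $|s|\ge s_0$, with some $c_0>0$. Set
\[
\lambda_*=\frac{c_0\delta}{3\eps}\quad\text{if }\eps>0,\qquad \lambda_*=\infty\quad\text{if }\eps=0 .
\]
For $|s|\ge s_0$ and real $\lambda\in(0,\lambda_*]$ we have $sH(s)\ge\frac38s^2G(s)$ and $\frac{\eps\lambda}3s^4\le\frac\delta9s^2G(s)$. Hence
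\begin{equation}\label{absorb}
\delta sH(s)-\frac{\eps\lambda}{3}s^4\ge\frac\delta8 s^2G(s)-K\delta\qquad\text{for all }s\in\R,
\end{equation}
where $K\ge1$ depends only on $c_0$, $s_0$ and the restriction of $G$ to $[-s_0,s_0]$.

\begin{definition}\label{def}
Let $u\in C(\overline Q)\cap L^\infty(0,T;H^1)\cap L^2(0,T;H^3)$, with $G(v)\in L^1(Q)$, satisfy \eqref{id} and solve \eqref{main} in the sense of distributions. We call $u$ \emph{admissible} if
\begin{equation}\label{E1}
\int e^{\lambda q(t)}+\frac{\delta\lambda^3}{8}\int_0^t\!\!\int e^{\lambda q}v^2G(v)
\le e^{K\delta\lambda^3t}\Big(e^{\lambda L}+\int_0^t\!\!\int f''(u)\,q_+\Big)
\end{equation}
for all $t\in[0,T]$ and all real $\lambda\in(0,\lambda_*]$, and
\begin{equation}\label{E2}
\delta\iint q_-G(v)\le\frac12\|u_0-\bar u\|_2^2+\delta\iint q_+G(v).
\end{equation}
\end{definition}

We derive these inequalities for the more general equation
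\begin{equation}\label{reg}
u_t+f(u)_x+\delta G(v)_x+\eps u_{xxxx}=\beta(v)-\int\beta(v),\qquad \beta(s)=\nu s+\mu s^3,
\end{equation}
with $\eps,\nu,\mu\ge0$. It contains both \eqref{main} and \eqref{visc}, and it conserves $\int u$. We call a distributional solution of \eqref{reg}, \eqref{id} \emph{regular} if
\[
u\in C(\overline Q)\cap L^\infty(0,T;H^1)\cap L^2(0,T;H^3),\qquad v\in L^4(Q),\qquad G(v)\in L^2(Q).
\]

\begin{lemma}\label{identity}
Every regular solution of \eqref{reg}, \eqref{id} satisfies \eqref{E1}. It also satisfies \eqref{E2} with the term $\mu\iint|u-\bar u||v|^3$ added on the right.
\end{lemma}

\begin{proof}
Testing \eqref{reg} with $u-\bar u$ gives
\[
\frac12\|u(T)-\bar u\|_2^2+\iint(\eps v^2+\nu q^2)
=\frac12\|u_0-\bar u\|_2^2+\delta\iint qG(v)+\mu\iint(u-\bar u)v^3,
\]
which proves the second claim.

For the first, differentiate \eqref{reg}:
\[
q_t=-\big(f'(u)q-\beta(v)\big)_x-\big(\delta G(v)+\eps v_x\big)_{xx}.
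\]
Let $\Phi$ be smooth and convex, with $\Phi''$, $\Phi'''$ and $\Phi''''$ bounded. We mollify the equation in $x$, multiply by $\Phi'$ of the mollified $q$, integrate, and remove the mollification. The last step is justified because the two brackets above lie in $L^{4/3}(Q)$ and $L^2(Q)$, while the approximations of
\[
\Phi'(q)_x=\Phi''(q)v,\qquad \Phi'(q)_{xx}=\Phi''(q)v_x+\Phi'''(q)v^2
\]
converge in $L^4(Q)$ and $L^2(Q)$, respectively. Thus $\int\Phi(q)$ is absolutely continuous in time and
\[
\frac d{dt}\int\Phi(q)=\int\big(f'(u)q-\beta(v)\big)\Phi''(q)v-\int\big(\delta G(v)+\eps v_x\big)\Phi'(q)_{xx}.
\]

For almost every $t$ we have $v\in H^1(\T)$, and then $H(v)_x=v\,G(v)_x$. Integration by parts yields
\begin{align*}
\int f'(u)q\,\Phi''(q)v&=\int f''(u)\,q\big(\Phi(q)-q\Phi'(q)\big),\\
-\int G(v)\Phi'(q)_{xx}&=\int\Phi''(q)H(v)_x=-\int\Phi'''(q)\,vH(v),\\
-\int v_x\Phi'(q)_{xx}&=-\int\Phi''(q)v_x^2+\frac13\int\Phi''''(q)v^4 .
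\end{align*}
Since $\Phi''\ge0$ and $v\beta(v)\ge0$, it follows that
\begin{equation}\label{Phi}
\frac d{dt}\int\Phi(q)+\int\Big(\delta\Phi'''(q)\,vH(v)-\frac\eps3\Phi''''(q)v^4\Big)
\le\int f''(u)\,q\big(\Phi(q)-q\Phi'(q)\big).
\end{equation}

We apply this to truncated exponentials. Let $\zeta$ be smooth and nonincreasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $j\ge L$ put
\[
\Phi_j(s)=\frac{\lambda^3}2\int_{-\infty}^s(s-r)^2e^{\lambda r}\zeta(r-j)\,dr .
\]
Then $\Phi_j(s)=e^{\lambda s}$ for $s\le j$, and $\Phi_j'''(s)=\lambda^3e^{\lambda s}\zeta(s-j)$. The monotonicity of $\zeta$ gives
\[
\Phi_j''''\le\lambda\Phi_j''',\qquad 0\le\Phi_j'''\le\lambda^3\Phi_j .
\]
Moreover, $s(\Phi_j(s)-s\Phi_j'(s))\le s_+$. Indeed, the bracket is positive for $s\le0$, and by convexity it never exceeds $\Phi_j(0)=1$. So \eqref{Phi} and \eqref{absorb} imply
\[
\frac d{dt}\int\Phi_j(q)+\frac\delta8\int\Phi_j'''(q)v^2G(v)\le K\delta\lambda^3\int\Phi_j(q)+\int f''(u)q_+ .
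\]
As $\int\Phi_j(u_0')\le e^{\lambda L}$, Gronwall's inequality and monotone convergence as $j\to\infty$ give \eqref{E1}.
\end{proof}

The next lemma turns \eqref{E1} into bounds that are uniform in the parameters. We state it so that it also applies to the scheme. Fix $\lambda_0\ge10$ with $4ATLe^{-\lambda_0L}\le1$.

\begin{lemma}\label{range}
Let $T'\le T$, and let $u\in C([0,T']\times\T)\cap L^\infty(0,T';H^1)$ satisfy $\int u(t)=\bar u$ and $u_x(0,\cdot)\le L$. Let $\lambda\ge\lambda_0$, and suppose that
\begin{equation}\label{hyp}
\int e^{\lambda u_x(t)}\le2\Big(e^{\lambda L}+A\int_0^t\!\!\int(u_x)_+\Big)
\end{equation}
for every $t$ such that $u([0,t]\times\T)\subset I$. Then $u$ takes values in $I$, and for all $t\le T'$
\begin{equation}\label{bounds}
\|u_x(t)\|_1\le2L+1,\qquad \int\big(u_x(t)-L-1\big)_+\le e^{-\lambda}.
\end{equation}
\end{lemma}

\begin{proof}
By periodicity, $|u-\bar u|\le\int(u_x)_+=\frac12\|u_x\|_1$. In particular $|u(0,\cdot)-\bar u|\le L$. Let $t_*\le T'$ be maximal with $u([0,t_*]\times\T)\subset I$, and let
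\[
E=\sup_{t\le t_*}\int e^{\lambda(u_x(t)-L)},
\]
which is finite by \eqref{hyp}. Since $s_+\le e^{\lambda s}/\lambda$, we have for $t\le t_*$
\[
\int(u_x)_+\le L+\frac E\lambda,\qquad \int(u_x-L-1)_+\le e^{-\lambda}\frac E\lambda .
\]
Now \eqref{hyp} gives $E\le2+\frac1{2L}(L+E)$, so that $E\le5$. Thus $E/\lambda\le\frac12$ and \eqref{bounds} holds on $[0,t_*]$. Consequently $|u-\bar u|\le L+\frac12$ there, and continuity forces $t_*=T'$.
\end{proof}

We shall always use Lemma \ref{range} with
\begin{equation}\label{lambda1}
\lambda=\lambda_1:=\min\{\lambda_*,\delta^{-1/4}\}.
\end{equation}
If $\delta\le\kappa$ and $\eps\le\kappa\delta$, then $\lambda_1\ge\lambda_0$ and $e^{K\delta\lambda_1^3T}\le2$. Hence \eqref{E1} implies \eqref{hyp}, and every admissible solution takes values in $I$ and satisfies \eqref{bounds}.

\begin{proof}[Proof of Theorem \ref{existence}]
Smooth solutions are regular, so they are admissible by Lemma \ref{identity}.

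To prove existence, we change $f$ outside $I$ so that it still satisfies (C1) and $f'$, $f''$ are bounded. This does not affect $A$ or $\lambda_0$. An admissible solution for the new flux therefore takes values in $I$, and is an admissible solution for the original one. In the rest of this proof, constants may depend on $\delta$, $\eps$ and $u_0$.

\emph{Step 1: a regularized problem.} For an integer $k\ge s_0$, let $G_k=G$ on $[-k,k]$ and
\[
G_k(s)=G(\pm k)+G'(\pm k)(s\mp k)+c_0(s^2-k^2)\qquad\text{for }\pm s>k,
\]
where $G'(\pm k)$ is a one-sided derivative. The function $G_k$ is convex, grows quadratically, and satisfies $G_k(s)\ge\max\{4G(0),c_0s^2\}$ for $|s|\ge s_0$. So \eqref{absorb} holds for $G_k$ with the same $K$ and $\lambda_*$.

Consider \eqref{reg} with $G_k$ in place of $G$, $\nu=0$ and $\mu=1/k$, and take its Galerkin approximations by trigonometric polynomials. We test with $-v$ and use $\int v=\int G_k(v)v_x=0$ to get
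\[
\frac12\frac d{dt}\|q\|_2^2+\eps\|v_x\|_2^2+\frac1k\|v\|_4^4=\int f'(u)qv\le C\|q\|_2\|v_x\|_2 .
\]
Thus the approximations exist on $[0,T]$, and
\begin{equation}\label{H1}
\sup_t\|u\|_{H^1}^2+\iint v_x^2+\frac1k\iint v^4\le C
\end{equation}
uniformly in $k$ and in the dimension.

For fixed $k$, the time derivatives are bounded in $L^{4/3}(0,T;H^{-1})$. By the Arzel\`a--Ascoli theorem and \eqref{H1}, a subsequence converges uniformly on $\overline Q$, and by interpolation in $L^2(0,T;H^2)$. We may assume that the second derivatives converge almost everywhere, which identifies the weak limits of $G_k(v)$ in $L^2$ and of $v^3$ in $L^{4/3}$. The limit $u_k$ is a regular solution satisfying \eqref{H1}.

\emph{Step 2: the limit $k\to\infty$.} By Lemma \ref{identity}, $u_k$ satisfies \eqref{E1} with $G_k$. By \eqref{H1}, it satisfies \eqref{E2} with $G_k$ up to an error $Ck^{-1/4}$. Since $G_k(s)\le G^*(1)+s^2G_k(s)$, these two inequalities give, in this order,
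\[
\iint e^{\lambda_*q_k}(1+v_k^2)G_k(v_k)\le C,\qquad \iint (q_k)_-G_k(v_k)\le C .
\]

We claim that the functions $Y_k=(1+(q_k)_+)G_k(v_k)$ are equi-integrable. Their integrals over the three sets
\[
\{q_k<-\Lambda\},\qquad \{q_k>\Lambda\},\qquad \{|q_k|\le\Lambda,\ |v_k|>V\}
\]
are bounded by $C/\Lambda$, $C\sup_{s>\Lambda}(1+s)e^{-\lambda_*s}$ and $C_\Lambda/V^2$, respectively. Outside these sets, $Y_k$ is bounded uniformly in $k$. Choosing first $\Lambda$ and then $V$ large proves the claim.

By the equation, the claim and \eqref{H1}, the functions $u_k$ are equicontinuous in time with values in $H^{-2}$. As in Step 1, a subsequence converges to some $u$ uniformly and in $L^2(0,T;H^2)$, with $q_k\to q$ and $v_k\to v$ almost everywhere. Vitali's theorem gives
\[
G_k(v_k)\to G(v),\qquad (q_k)_+G_k(v_k)\to q_+G(v)\qquad\text{in }L^1(Q),
\]
and $v_k^3/k\to0$ in $L^1(Q)$ by \eqref{H1}. So $u$ solves \eqref{main}, \eqref{id}, and the right-hand sides of \eqref{E1} and \eqref{E2} converge. On the left-hand sides we use Fatou's lemma for the space-time integrals. For $\int e^{\lambda q(t)}$ we use convexity and the weak convergence $q_k(t)\rightharpoonup q(t)$ in $L^2(\T)$, which holds for every $t$. Hence $u$ is admissible.
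\end{proof}

\section{Vanishing dispersion limit}\label{sec3}

In the scheme \eqref{scheme}, we take $1/h$ to be an integer and read the indices modulo $1/h$. The initial value $u_i(0)$ is the mean of $u_0$ over $(ih-\frac h2,ih+\frac h2)$. We denote by $u^h$ the piecewise linear function with $u^h(t,ih)=u_i(t)$.

\begin{theorem}\label{mainthm}
Assume {\rm (C1)--(C3)} and let $0<\delta\le\kappa$. Then the following estimates hold for all $t\in[0,T]$.
\begin{itemize}
\item[(i)] If {\rm (C4)} holds and $0<\eps\le\kappa\delta$, then every admissible solution of \eqref{main}, \eqref{id} satisfies
\[
\|u(t)-U(t)\|_1\le C\big(\ell^{1/2}+e^{-c\delta/\eps}\big).
\]
\item[(ii)] If $g\le0$ and $h^2\le\kappa\delta$, then the solution of \eqref{scheme} exists on $[0,T]$ and
\[
\|u^h(t)-U(t)\|_1\le C\ell^{1/2}.
\]
\item[(iii)] If $\nu\ge0$, then every regular solution of \eqref{visc}, \eqref{id} satisfies
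\[
\|u(t)-U(t)\|_1\le C(\ell+\nu)^{1/2}.
\]
\end{itemize}
In each case the approximate solution takes values in $I$, and its total variation in $x$ is at most $2L+1$.
\end{theorem}

The constants do not involve $\|u_0\|_{H^1}$. Data with downward jumps can therefore be mollified at an arbitrarily small scale without affecting the estimates.

We use the classical facts that $U$ belongs to $C([0,T];L^1)$, stays in the range of $u_0$, and satisfies $U_x\le L$ in the sense of distributions \cite{Kr,Ol,NT}. The first lemma is a variant of the stability estimate of Nessyahu and Tadmor \cite{NT}, in which the one-sided bound may fail by a small amount in $L^1$.

\begin{lemma}\label{stability}
Let $w\in C(\overline Q)\cap L^\infty(0,T;H^1)$ take values in $I$ and have mean $\bar u$. Suppose that
\[
w_t+(f(w)+R)_x=0,\qquad \sup_t\int(w_x-L-1)_+\le\eta\le1,
\]
with $R\in L^1(Q)$. Then
\[
\sup_t\|w(t)-U(t)\|_1^2\le C\Big(\|w(0)-u_0\|_1+\iint|R|+\eta\Big).
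\]
\end{lemma}

\begin{proof}
Define the periodic function
\[
z(t,x)=\int_0^x\big(w(0,y)-u_0(y)\big)\,dy-\int_0^t\big(f(w)-f(U)+R\big)(\tau,x)\,d\tau .
\]
Then $z_x=w-U$, so $z\in W^{1,1}(Q)$ and
\[
|z|_t+a|z|_x\le|R|,\qquad a=\int_0^1f'\big(U+\theta(w-U)\big)\,d\theta .
\]
The $x$-derivatives of $U$ and $w$ are both bounded above by the nonnegative function $b=L+1+(w_x-L-1)_+$. Since $f'$ is nondecreasing and $A$-Lipschitz on $I$, we get $a_x\le Ab$ in the sense of distributions. As $|z(t,\cdot)|$ is Lipschitz,
\[
\frac d{dt}\|z\|_1\le A\int b|z|+\|R\|_1\le A(L+1)\|z\|_1+A\eta\|z\|_\infty+\|R\|_1 .
\]
We have $\|z\|_\infty\le\|z\|_1+|I|$, so Gronwall's inequality gives
\[
\sup_t\|z(t)\|_1\le C\Big(\|w(0)-u_0\|_1+\iint|R|+\eta\Big).
\]

Finally, the total variation of $z_x(t,\cdot)$ is at most $4L+4$. Comparing $z_x$ with a difference quotient of $z$, we find $\|z_x\|_1\le(4L+4)r+2\|z\|_1/r$ for every $r>0$. Optimizing in $r$ completes the proof.
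\end{proof}

It remains to show that the dispersive flux is small. This is where the values $\lambda\le1$ in \eqref{E1} are needed.

\begin{lemma}\label{flux}
Let $p$ and $v$ be measurable functions on $Q$ such that, for some $M$,
\begin{itemize}
\item[\bf a)] $\iint|p|\le M$;
\item[\bf b)] $\delta\lambda^3\iint e^{\lambda p}v^2G(v)\le M$ for all $\lambda\in(0,1]$;
\item[\bf c)] $\delta\iint p_-G(v)\le M+2\delta\iint p_+G(v)$.
\end{itemize}
Then $\delta\iint G(v)\le C\ell$, where $C$ also depends on $M$.
\end{lemma}

\begin{proof}
For every $r>0$ we have
\begin{equation}\label{split}
G(v)\le G^*(r)+r^{-2}v^2G(v).
\end{equation}
Taking $r=1$ and using a) and b) with $\lambda=1$, we get $\delta\iint p_+G(v)\le C$. By c),
\[
\delta\iint_{\{p<-1/\ell\}}G(v)\le\ell\,\delta\iint p_-G(v)\le C\ell .
\]

Put $\Lambda_j=2^{-j}/\ell$, and let $J\ge0$ be such that $1\le\Lambda_J<2$. We divide the rest of $Q$ into the sets
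\[
S_j=\{-\Lambda_j\le p<-\Lambda_{j+1}\}\quad(0\le j<J),\qquad S_J=\{p\ge-\Lambda_J\}.
\]
By a), and by b) with $\lambda=1/\Lambda_j$,
\[
|S_j|\le C2^j\ell,\qquad \delta\iint_{S_j}v^2G(v)\le C2^{-3j}\ell^{-3}\qquad(0\le j\le J).
\]
On $S_j$ we use \eqref{split} with $r=r_j=2^{-5j/4}\ell^{-2}$. The convexity of $G^*$ and \eqref{ell} give $\delta G^*(r_j)\le2^{-5j/4}+\delta G(0)$. Therefore
\[
\delta\iint_{S_j}G(v)\le C\ell\big(2^{-j/4}+\delta2^j+2^{-j/2}\big).
\]
Since $2^J\le1/\ell$, the sum over $j$ is at most $C(\ell+\delta)\le C\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm} (i)]
By Lemma \ref{range}, $u$ takes values in $I$ and satisfies \eqref{bounds} with $\lambda=\lambda_1$. Together with \eqref{E1} and \eqref{E2}, this gives the hypotheses of Lemma \ref{flux} with $p=q$ and $M=C$. Hence $\delta\iint G(v)\le C\ell$.

Let $\omega$ be a standard mollifier in $x$ at scale $\ell$. The function $w=u*\omega$ also takes values in $I$ and satisfies \eqref{bounds}, and $\|w(t)-u(t)\|_1\le C\ell$. It solves $w_t+(f(w)+R)_x=0$ with
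\[
R=\big(f(u)*\omega-f(w)\big)+\delta G(v)*\omega+\eps\,q*\omega''.
\]
Since $\|q\|_1\le C$, we have $\iint|R|\le C(\ell+\eps\ell^{-2})$. By (C4) and \eqref{ell}, $\eps\le\delta\le C\ell^4$, and so $\iint|R|\le C\ell$. Lemma \ref{stability} now gives
\[
\sup_t\|u(t)-U(t)\|_1^2\le C\big(\ell+e^{-\lambda_1}\big).
\]
The claim follows from \eqref{lambda1}, because $\exp(-\delta^{-1/4})\le C\delta^{1/2}\le C\ell$.
\end{proof}

We turn to the scheme. Here $g\le0$, so $G=-g$ and $G(0)=0$. Put
\[
q_i=\frac{u_{i+1}-u_i}h,\qquad m_i=\frac{u_i+u_{i+1}}2,\qquad p_i=\min\{q_{i-1},q_i\},
\]
\[
P_i=\max\{v_i,0\},\qquad N_i=\min\{v_i,0\},\qquad \Gamma_i=G(P_{i+1})+G(N_i).
\]
Then $hv_i=q_i-q_{i-1}$ and $F_i=f(m_i)+\delta\Gamma_i$. The centered flux $f(m_i)$ is not monotone. The next lemma shows that the errors it creates are absorbed by the dispersion.

\begin{lemma}\label{discrete}
Let $g\le0$ and $h^2\le\kappa\delta$. As long as all $u_i$ lie in $I$, we have for every $\lambda>0$
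\begin{gather}
\frac d{dt}\sum_ie^{\lambda q_i}+\frac{\delta\lambda^3}8\sum_ie^{\lambda p_i}v_i^2G(v_i)
\le\delta\lambda^3\sum_ie^{\lambda q_i}+A\sum_i(q_i)_+,\label{D1}\\
\frac d{dt}\sum_i(u_i-\bar u)^2+\delta\sum_i(p_i)_-G(v_i)
\le\delta\sum_i(p_i)_-+2\delta\sum_i(p_i)_+G(v_i).\label{D2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\Phi(s)=e^{\lambda s}$, $d_i=h|v_i|$, and
\[
a_i=\int_0^1\Phi''(p_i+\theta d_i)\,d\theta,\qquad
b_i=\int_0^1(1-\theta)\Phi'''(p_i+\theta d_i)\,d\theta .
\]
Then $\Phi'(q_i)-\Phi'(q_{i-1})=ha_iv_i$ and $a_i-\Phi''(p_i)=d_ib_i$. Summation by parts gives
\begin{equation}\label{sbp}
h\frac d{dt}\sum_i\Phi(q_i)=\delta\sum_ia_iv_i(\Gamma_i-\Gamma_{i-1})+\sum_ia_iv_i\big(f(m_i)-f(m_{i-1})\big)=:\delta X+Z .
\end{equation}

\emph{Step 1: the dispersive term.} We have $G\ge0$ and $sG'(s)\ge0$. Hence
\[
v_i(\Gamma_i-\Gamma_{i-1})\le
\begin{cases}
v_i\big(G(P_{i+1})-G(v_i)\big)\le H(P_{i+1})-H(v_i),& v_i>0,\\
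v_i\big(G(v_i)-G(N_{i-1})\big)\le |H(N_{i-1})|-|H(v_i)|,& v_i<0 .
\end{cases}
\]
We multiply by $a_i$, sum, and collect the coefficient of each $|H(v_i)|$.

If $v_i>0$, this coefficient is $-a_i$, plus $a_{i-1}$ when $v_{i-1}>0$. In the latter case $a_{i-1}\le\Phi''(q_{i-1})=\Phi''(p_i)$, since $\Phi''$ is increasing. If $v_i<0$, the coefficient is $-a_i$, plus $a_{i+1}$ when $v_{i+1}<0$, and then $a_{i+1}\le\Phi''(q_i)=\Phi''(p_i)$. In all cases it is at most $\Phi''(p_i)-a_i=-d_ib_i$. By \eqref{H},
\begin{equation}\label{X}
X\le-\frac h2\sum_ib_iv_i^2G(v_i).
\end{equation}

\emph{Step 2: the convective term.} Put $\tilde q_i=\frac12(q_{i-1}+q_i)$, so that $m_i-m_{i-1}=h\tilde q_i$. Let
\[
\sigma_i=\int_0^1f'(m_{i-1}+\theta h\tilde q_i)\,d\theta,\qquad \Psi(s)=s\Phi'(s)-\Phi(s)=(\lambda s-1)e^{\lambda s}.
\]
Then $Z=\sum_i\sigma_i\tilde q_i\big(\Phi'(q_i)-\Phi'(q_{i-1})\big)$, and
\[
\tilde q_i\big(\Phi'(q_i)-\Phi'(q_{i-1})\big)=\Psi(q_i)-\Psi(q_{i-1})-\frac12\int_{q_{i-1}}^{q_i}(s-q_{i-1})(q_i-s)\Phi'''(s)\,ds .
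\]
The last integral is at most $d_i^3b_i$ in absolute value.

By (C1), there are $\alpha_i,\gamma_i\in[0,A/2]$ with $\sigma_i-f'(m_{i-1})=h\alpha_i\tilde q_i$ and $f'(m_i)-\sigma_i=h\gamma_i\tilde q_i$. The terms $f'(m_i)\Psi(q_i)$ telescope, and we are left with
\[
\sum_i\sigma_i\big(\Psi(q_i)-\Psi(q_{i-1})\big)=-h\sum_i\tilde q_i\big(\alpha_i\Psi(q_{i-1})+\gamma_i\Psi(q_i)\big).
\]
We claim that
\begin{equation}\label{claim}
-\tilde q_i\Psi(y)\le(\tilde q_i)_++|I|\,h^2|v_i|^3b_i\qquad\text{for }y\in\{q_{i-1},q_i\}.
\end{equation}
If $\tilde q_i\ge0$, this follows from $\Psi\ge-1$. If $\tilde q_i<0$, only the case $\lambda y>1$ needs proof. Then $y=p_i+d_i$, $|\tilde q_i|\le d_i/2$ and $\lambda d_i>2$, so
\[
b_i=\lambda e^{\lambda y}d_i^{-2}\int_0^{\lambda d_i}se^{-s}\,ds\ge\tfrac12\lambda e^{\lambda y}d_i^{-2}.
\]
Consequently $-\tilde q_i\Psi(y)\le\frac12d_i\lambda ye^{\lambda y}\le yd_i^3b_i$. Since $hy\le|I|$, this proves \eqref{claim}. Altogether,
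\begin{equation}\label{Z}
Z\le Ah\sum_i(q_i)_++C_1h^3\sum_ib_i|v_i|^3,\qquad C_1=A|I|+\tfrac12\max_I|f'| .
\end{equation}

\emph{Step 3: proof of \eqref{D1}.} As $G$ grows at least linearly, we can choose $\kappa$ so that $C_1\kappa|s|^3\le1+\frac14s^2G(s)$ for all $s$. Then \eqref{sbp}, \eqref{X} and \eqref{Z} give
\[
\frac d{dt}\sum_ie^{\lambda q_i}\le A\sum_i(q_i)_++\delta\sum_ib_i\Big(1-\frac14v_i^2G(v_i)\Big).
\]
It remains to use $\frac12\lambda^3e^{\lambda p_i}\le b_i\le\frac12\lambda^3(e^{\lambda q_{i-1}}+e^{\lambda q_i})$.

\emph{Step 4: proof of \eqref{D2}.} The term $G(v_i)$ occurs in $\Gamma_{i-1}$ if $v_i>0$, and in $\Gamma_i$ if $v_i<0$. Hence
\begin{equation}\label{sums}
\sum_i\Gamma_i=\sum_iG(v_i),\qquad \sum_iq_i\Gamma_i=\sum_ip_iG(v_i),
\end{equation}
and therefore
\begin{equation}\label{L2}
\frac12\frac d{dt}\sum_i(u_i-\bar u)^2=\sum_iq_iF_i=\sum_iq_if(m_i)+\delta\sum_ip_iG(v_i).
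\end{equation}
The midpoint rule for the convex function $f$ gives
\[
hq_if(m_i)\le\int_{u_i}^{u_{i+1}}f(s)\,ds+\frac A{24}h^3(q_i)_-^3,
\]
and these integrals sum to zero. Summing by parts, we also have
\[
\sum_i(q_i)_-^3=\frac1h\sum_i(u_i-\bar u)\big((q_i)_-^2-(q_{i-1})_-^2\big)\le2(L+1)\sum_i(p_i)_-|v_i| .
\]
Since $|s|\le C(1+G(s))$ and $h^2\le\kappa\delta$, we obtain, for small $\kappa$,
\[
\sum_iq_if(m_i)\le\frac\delta2\sum_i(p_i)_-\big(1+G(v_i)\big).
\]
Inserting this into \eqref{L2} proves \eqref{D2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm} (ii)]
The system \eqref{scheme} has a locally Lipschitz right-hand side, conserves $\int u^h=\bar u$, and starts from $q_i(0)\le L$. By \eqref{D1} and Gronwall's inequality, $u^h$ satisfies \eqref{hyp} with $\lambda=\delta^{-1/4}$ on every interval $[0,T']\subset[0,T]$ on which it exists. Lemma \ref{range} shows that it stays in $I$. So it exists on $[0,T]$ and satisfies \eqref{bounds}.

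Let $p$ and $v$ be the step functions equal to $p_i$ and $v_i$ on $(ih,(i+1)h)$. Conditions a), b) and c) of Lemma \ref{flux} follow with $M=C$ from \eqref{bounds}, \eqref{D1} and \eqref{D2}, respectively. Thus $\delta\iint G(v)\le C\ell$.

Let $F$ be the step function equal to $F_i$ on $(ih,(i+1)h)$, and let $\omega_h(x)=h^{-1}(1-|x|/h)_+$. The scheme is equivalent to $u^h_t+(\omega_h*F)_x=0$. By \eqref{bounds} and \eqref{sums}, the function $R=\omega_h*F-f(u^h)$ satisfies
\[
\iint|R|\le Ch+\delta\iint G(v).
\]
Moreover, $\|u^h(0)-u_0\|_1\le Ch$ and $h\le\delta^{1/2}\le C\ell$. We conclude by Lemma \ref{stability} with $\eta=\exp(-\delta^{-1/4})\le C\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm} (iii)]
Equation \eqref{visc} is \eqref{reg} with $\eps=\mu=0$. So $\lambda_*=\infty$, and Lemma \ref{identity} gives \eqref{E1} and \eqref{E2} without (C4). As in the proof of (i), $u$ takes values in $I$, satisfies \eqref{bounds} with $\lambda=\delta^{-1/4}$, and $\delta\iint G(v)\le C\ell$. We apply Lemma \ref{stability} to $w=u$ and $R=\delta G(v)-\nu q$, for which $\iint|R|\le C(\ell+\nu)$.
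\end{proof}

\begin{remark}
The essential use of (C4) is in \eqref{absorb}, where the dispersion must absorb the quartic term produced by $\eps u_{xxxx}$. For $g(s)=-|s|$ the dissipation is only cubic, so this step fails. The scheme \eqref{scheme} produces only cubic errors, which is why (ii) covers this case. In terms of $\eps=\delta h/2$, the mesh condition in (ii) reads $\eps\le c\,\delta^{3/2}$. It is consistent with the grid-scale oscillations reported in \cite[Section 5]{BL} for small $\delta$ on coarse meshes.
\end{remark}

\end{document}
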